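\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{prob}{Problem}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}

\title[Infinite determinacy without finite determinacy]{Infinite determinacy without finite determinacy for germs of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological type of a smooth function germ is determined by its Taylor series if and only if it is determined by a finite jet. We show that this principle fails for vector fields. In every dimension $n\geq4$ we give an explicit polynomial vector field all of whose flat perturbations are asymptotically stable, hence topologically conjugate, although each of its finite jets has an unstable polynomial realization. No such example exists in the plane. In no dimension can the roles of stability and instability be exchanged.
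\end{abstract}

\maketitle

\section*{Introduction}

A smooth germ is \emph{infinitely determined}, for a given equivalence relation, if it is equivalent to all germs with the same Taylor series. It is \emph{finitely determined} if the same holds with some finite jet in place of the Taylor series. For topological equivalence of function germs $f$, the two notions coincide, and both amount to a \L ojasiewicz inequality
\begin{equation}\label{lojaf}
|\nabla f(x)|\geq c|x|^p .
\end{equation}
The same coincidence holds for contact equivalence of map germs, see \cite{Brodersen1}, \cite{Wilson} and part II of \cite{Wall}. Brodersen \cite{Brodersen2} extended it to right-left equivalence of class $C^k$, for finite $k$ larger than the dimension of the target. The reason is a uniformity principle. If no exponent $p$ works in \eqref{lojaf}, then perturbations of higher and higher order, placed closer and closer to the origin, add up to a flat perturbation which changes the type of the germ.

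For singular points of vector fields, finite determinacy is known to be delicate. Arnold \cite{Arnold} showed that neither the stability problem nor the topological classification is algebraically solvable. Takens \cite{Takens} and Dumortier \cite{Dumortier2} found jets none of whose finite extensions determines the topological type. On the positive side, Dumortier \cite{Dumortier1} proved that a planar germ with a \L ojasiewicz inequality and a characteristic orbit is finitely determined. These results leave a basic question unanswered:
\begin{quote}
\emph{if the Taylor series of a vector field determines its topological type, or its stability, does some finite jet already do so?}
\end{quote}
As far as we know, it had not been decided in any dimension $n\geq3$. The point is not to find a stable germ without a stable finite jet, which is easy (see example \ref{easy}). One has to decide whether such a germ can resist \emph{every} flat perturbation.

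The purpose of this paper is to give a negative answer for all $n\geq4$, by means of a polynomial vector field of degree $15$. This is the first part of theorem \ref{main}. The other two parts show how far the uniformity principle does extend: it holds for stability in the plane, and for instability in any dimension. We do not settle the case $n=3$.

The construction can be described as follows. The orbits turn around an axis while an angular variable $\theta$ remains almost constant. During each half-turn at distance $\rho$ from the origin, a transversal coordinate is compressed by a factor of about $\rho^{2/\theta^2}$, and then expanded again. As in the delayed loss of stability \cite{Neishtadt}, a tiny perturbation acting in the compressed phase has a large effect. Here the effect is to push the orbit away from the origin. A perturbation of order $N$ does this at all small scales, provided $\theta^{-2}$ is large compared with $N$. A flat perturbation can do it near the origin only for very small values of $\theta$, and such orbits are stopped by a barrier located at $\rho\approx|\theta|^{1/3}$.

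\section{Definitions and Preliminary Facts}

\subsection{Notations} We denote by $\mathcal{V}_n$ the space of germs of $C^\infty$ vector fields on $(\RR^n,0)$ vanishing at $0$. A germ is \emph{flat} if its Taylor series at $0$ is zero. Two elements of $\mathcal{V}_n$ are \emph{topologically equivalent} if a germ of homeomorphism fixing $0$ maps the oriented orbits of one onto those of the other. They are \emph{topologically conjugate} if the time parameter is preserved as well. Lyapunov stability and asymptotic stability of the origin are invariant under topological equivalence.

\begin{deft}
Let $X\in\mathcal{V}_n$ and $k\in\mathbb{N}\cup\{\infty\}$. The $k$-jet of $X$ is \emph{stable} if the origin is asymptotically stable for every germ having this $k$-jet. It is \emph{unstable} if the origin is Lyapunov unstable for every such germ.
\end{deft}

\subsection{Flat perturbations} The next two lemmas use cutoff functions along a sequence tending to the origin. This device is classical for function germs, see \cite{Wilson} or section 3.1 of \cite{Thilliez}. Fix a $C^\infty$ function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,3/2]$ and to $0$ on $[2,\infty)$.

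\begin{lem}\label{loja}
If the $\infty$-jet of $X$ is stable, then there are $c>0$ and $p\in\mathbb{N}$ such that $|X(x)|\geq c|x|^p$ near $0$.
\end{lem}
\begin{proof}
Otherwise there are points $x_\nu\neq0$ with $|x_{\nu+1}|<|x_\nu|/4$ and $|X(x_\nu)|\leq|x_\nu|^\nu$. The functions $\chi_\nu(x)=\chi(4|x-x_\nu|/|x_\nu|)$ have disjoint supports, and their derivatives of order $j$ are bounded by $C_j|x_\nu|^{-j}$. Hence $Y=-\sum_\nu\chi_\nu X(x_\nu)$ is smooth and flat. But $X+Y$ vanishes at every $x_\nu$, so the origin is not asymptotically stable for it.
\end{proof}

\begin{lem}\label{glue}
Let $X\in\mathcal{V}_n$. For all large $N$, let $Z_N$ be a germ with the same $N$-jet as $X$. Let $\mathcal{G}_N$ be a family of compact subsets of $\RR^n\setminus\{0\}$ having members in every neighborhood of $0$. Then there are a flat germ $Y$ and sets $\Gamma_N\in\mathcal{G}_N$, tending to $0$, such that $X+Y=Z_N$ in a neighborhood of $\Gamma_N$.
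\end{lem}
\begin{proof}
Choose inductively $\Gamma_N\subset\{a_N\leq|x|\leq b_N\}$, with $a_N>0$ and $b_{N+1}<a_N/8$, and put
\[
\chi_N(x)=\chi(|x|/b_N)\bigl(1-\chi(4|x|/a_N)\bigr).
\]
These functions have disjoint supports, and $\chi_N=1$ near $\Gamma_N$. Their derivatives of order $j$ are bounded by $C_j|x|^{-j}$, with $C_j$ independent of $a_N$ and $b_N$. For $j\leq N$, the derivatives of order $j$ of $Z_N-X$ are $O(|x|^{N+1-j})$. By taking $b_N$ small enough at each step, we can therefore bound the derivatives of order $j\leq N$ of $\chi_N(Z_N-X)$ by $|x|^{N-j}$. Then $Y=\sum_N\chi_N(Z_N-X)$ has the required properties.
\end{proof}

\begin{rem}\label{local}
Suppose that a closed set $F$ is forward invariant for a vector field $Z$. Then it is forward invariant for any vector field which coincides with $Z$ near $\partial F$. To see this, consider the last point in $F$ of an orbit arc leaving $F$.
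\end{rem}

\subsection{Two known results}\label{known}

(A) \emph{If the origin is asymptotically stable for $X\in\mathcal{V}_n$, then $X$ is topologically conjugate to $\dot x=-x$.} Indeed, a small level set of a smooth Lyapunov function is a cross-section of the flow, and it is a homotopy sphere by \cite{WilsonFW}. It is homeomorphic to a sphere by the topological Poincar\'e conjecture, and the flow extends this homeomorphism to a conjugacy. See \cite{KS} for a complete account.

(B) A planar germ is \emph{monodromic} if there is an arc $\gamma(s)$, $0\leq s<s_0$, issuing from the origin and transversal to the field for $s>0$, with the following property. All orbits near the origin meet the arc, and the orbit of $\gamma(s)$ returns to it at a point $\gamma(P(s))$ after one turn, along a path which tends to $0$ with $s$. Dumortier's theorems on desingularization and finite determinacy \cite{Dumortier1} give the following alternative. \emph{If $X\in\mathcal{V}_2$ satisfies $|X(x)|\geq c|x|^p$, then there is an integer $k$ such that the germs having the $k$-jet of $X$ are either all topologically equivalent to $X$, or all monodromic.} The first case occurs when $X$ has a characteristic orbit.

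\subsection{A vector field in dimension four}\label{model}
Write $x=(u,v,z,y)\in\RR^4$, $R=|x|$ and $\rho=(u^2+v^2+z^2)^{1/2}$. Consider the polynomials
\[
G=R^{14},\qquad D=z^2(v^2+\rho^4)\rho^4,\qquad a=z^2(v^2+\rho^4)\bigl(20y^2(u^2+v^2)-\rho^4\bigr).
\]
We denote by $X_0$ the vector field given by
\begin{equation}\label{field}
\begin{aligned}
\dot u&=(a-G)u-Dv, &\qquad \dot z&=(a-2G)z,\\
\dot v&=(a-G)v+Du, &\qquad \dot y&=\bigl(a-G-D+\rho^4(2uv\rho^2-y^4)\bigr)y.
\end{aligned}
\end{equation}
It has degree $15$, and $X_0(x)=O(|x|^9)$. Where $\rho>0$, put
\[
\alpha=u/\rho,\qquad\beta=v/\rho,\qquad\theta=z/\rho,\qquad\eta=y/\rho,\qquad A=\beta^2+\rho^2 .
\]
Then $\alpha^2+\beta^2+\theta^2=1$ and
\[
D=\theta^2A\rho^8,\qquad a=D\bigl(20\eta^2(1-\theta^2)-1\bigr).
\]
Along a $C^1$ curve satisfying $\dot x=X_0(x)+e(t)$, direct differentiation gives
\begin{equation}\label{eqs}
\begin{aligned}
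\dot\rho/\rho&=D\bigl(20\eta^2(1-\theta^2)-1\bigr)-G(1+\theta^2)+\varepsilon_1,\\
\dot\alpha&=-D\beta+G\theta^2\alpha+\varepsilon_2,\\
\dot\beta&=D\alpha+G\theta^2\beta+\varepsilon_3,\\
\dot\theta&=-G\theta(1-\theta^2)+\varepsilon_4,\\
\dot\eta&=\eta\bigl(-D+\rho^8(2\alpha\beta-\eta^4)+G\theta^2\bigr)+\varepsilon_5 .
\end{aligned}
\end{equation}
Here $|\varepsilon_i|\leq|e|/\rho$ for $i\leq4$, and $|\varepsilon_5|\leq(1+|\eta|)|e|/\rho$.

\section{A Theorem on Stable Jets}

\begin{thm}\label{main}
\emph{(i)} Let $n\geq4$, and let $X$ be the polynomial vector field on $\RR^4\times\RR^{n-4}$ given by $\dot x=X_0(x)$, $\dot\xi=-\xi$. Then:
\begin{itemize}
\item[(a)] for every flat $Y\in\mathcal{V}_n$, the origin is asymptotically stable for $X+Y$, and $X+Y$ is topologically conjugate to $X$;
\item[(b)] for every integer $N\geq10$, the origin is Lyapunov unstable for
\[
X+(u^2+v^2+z^2)^N\,\partial/\partial y .
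\]
\end{itemize}
Thus $X$ is infinitely determined for topological conjugacy, but it is not finitely determined, even for topological equivalence. Its $\infty$-jet is stable and none of its finite jets is.

\emph{(ii)} If $n\leq2$ and the $\infty$-jet of $X\in\mathcal{V}_n$ is stable, then some finite jet of $X$ is stable.

\emph{(iii)} For any $n$, if the $\infty$-jet of $X\in\mathcal{V}_n$ is unstable, then some finite jet of $X$ is unstable.
\end{thm}

The proof occupies section \ref{proofs}. We first add a few comments and examples.

\subsection{Comments}

\begin{rem}
Among formal vector fields with the Krull topology, the unstable series form an open set by (iii). By (i), the stable series do not, as soon as $n\geq4$.
\end{rem}

\begin{rem}
The natural counterpart of \eqref{lojaf} for a sink is the existence of a positive definite function $V$, of class $C^1$, such that
\[
-\langle X(x),\nabla V(x)\rangle\geq|x|^p\,|\nabla V(x)|>0\qquad\text{for small }x\neq0 .
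\]
Such a function makes the $p$-jet of $X$ stable. So $X_0$ has no such function, and robustness under flat perturbations is not characterized by this \L ojasiewicz estimate.
\end{rem}

\subsection{Examples}

\begin{exam}[a fragile sink]\label{easy}
The origin is asymptotically stable for $\dot w=(i-e^{-1/|w|^2})w$ on $\mathbb{C}=\RR^2$, and no finite jet is stable. Here the $\infty$-jet is not stable either, in agreement with (ii).
\end{exam}

\begin{exam}[gradients]
Suppose that $X=-\nabla f$ has a stable $\infty$-jet. Then $f$ has a strict local minimum at $0$, and lemma \ref{loja} gives \eqref{lojaf}. Any germ $Z$ with the $p$-jet of $X$ satisfies $\langle Z,\nabla f\rangle\leq-\frac12|\nabla f|^2$ near $0$, so this jet is stable. Hence no gradient field behaves like $X_0$.
\end{exam}

\begin{prob}
Does assertion (ii) hold for $n=3$?
\end{prob}

\section{Proofs}\label{proofs}

In subsections \ref{barriers} and \ref{turns} we consider $C^1$ curves in $\RR^4\setminus\{0\}$ satisfying
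\begin{equation}\label{H}
\dot x=X_0(x)+e(t),\qquad |e(t)|\leq|x(t)|^{20}.
\end{equation}
Let $\cone=\{x\neq0\,;\,|y|\leq10\rho\}$. On $\cone$ we have $|\eta|\leq10$ and $\rho\leq R\leq11\rho$. Hence $|e|\leq\rho^{19}$ there when $\rho$ is small.

\subsection{Barriers}\label{barriers}
Put $\sigma=\max\bigl(\rho,(100|\theta|)^{1/3}\bigr)$.

\begin{lem}\label{bar}
For all sufficiently small $\delta_0>0$, the curves \eqref{H} have the following properties.
\begin{itemize}
\item[(1)] If $|y|\geq10\rho$ and $R\leq\delta_0$, then $\dot R\leq-R^{15}/2$.
\item[(2)] The curve cannot leave $\cone$ as long as $\rho\leq\delta_0$.
\item[(3)] If $x\in\cone$ and $\sigma\leq\delta_0$, then the upper right derivative of $\sigma$ is at most $-\rho^{15}/6$.
\end{itemize}
\end{lem}
\begin{proof}
(1) By \eqref{field} and \eqref{H},
\[
R\dot R\leq(a-G)R^2+y^2\rho^4(2uv\rho^2-y^4)+R^{21}.
\]
For $\rho\leq1$ we have $a\leq40\rho^6y^2$. In the region considered, $\rho^2\leq y^2/100$. Hence $aR^2\leq0.41\rho^4y^6$, while the middle term is at most $-0.99\rho^4y^6$. It follows that $\dot R\leq-R^{15}+R^{20}$.

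(2) When $|\eta|=10$, the last equation of \eqref{eqs} gives
\[
\frac{d|\eta|}{dt}\leq10\bigl((1-10^4)\rho^8+(11\rho)^{14}\bigr)+11\rho^{18}<0 .
\]

(3) Suppose that $\sigma=\rho$, that is, $|\theta|\leq\rho^3/100$. Since $A\leq2$, we have $a\leq2000D\leq4000\,\theta^2\rho^8\leq0.4\rho^{14}$. Therefore
\[
\dot\rho/\rho\leq0.4\rho^{14}-\rho^{14}+\rho^{18}\leq-\rho^{14}/2 .
\]
Suppose next that $\sigma=(100|\theta|)^{1/3}$, so that $\rho^3/100\leq|\theta|\leq1/2$. For $\rho\leq1/400$ we obtain
\[
\frac{d|\theta|}{dt}\leq-\tfrac34\rho^{14}|\theta|+\rho^{18}\leq-\tfrac12\rho^{14}|\theta| .
\]
Thus the derivative of $(100|\theta|)^{1/3}$ is at most $-\rho^{14}\sigma/6\leq-\rho^{15}/6$.
\end{proof}

\subsection{Estimates over a bounded number of turns}\label{turns}
Fix $\theta_*\in(0,1)$ and $T>0$. Consider a curve \eqref{H} starting in $\cone$ with $\rho=\rho_0$ and $\theta=\theta_0$, where $|\theta_0|\geq\theta_*$ and $\rho_0$ is small. In this subsection, the constants implied by $O(\cdot)$ depend only on $\theta_*$ and $T$.

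Introduce the new time $\tau$ by $d\tau=D\,dt$, and denote $d/d\tau$ by a prime. As long as $|\theta|\geq\theta_*/2$ and $\rho\leq\delta_0$, the curve stays in $\cone$ and $D\geq\theta_*^2\rho^{10}/4$. Hence $G/D=O(\rho^4)$ and $\varepsilon_i/D=O(\rho^8)$, and \eqref{eqs} becomes
\begin{gather}
\rho'/\rho=-1+20\eta^2(1-\theta^2)+O(\rho^4),\label{rho}\\
\alpha'=-\beta+O(\rho^4),\qquad\beta'=\alpha+O(\rho^4),\qquad\theta'=O(\rho^4),\label{ang}\\
\eta'=\lambda\eta+f,\qquad\lambda=-1+\frac{2\alpha\beta-\eta^4}{\theta^2A}+O(\rho^4),\qquad f=\frac{\varepsilon_5}{D}.\label{eta}
\end{gather}
In particular $-2\leq\rho'/\rho\leq2000$ when $\rho$ is small. A continuity argument then shows that, for $\rho_0$ small, these equations hold for $0\leq\tau\leq T$, with
\begin{equation}\label{apriori}
e^{-2T}\rho_0\leq\rho\leq e^{2000T}\rho_0,\qquad\theta=\theta_0+O(\rho_0^4).
\end{equation}
Since $D$ is then bounded below, the value $\tau=T$ corresponds to a finite value of $t$.

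If moreover $1-\theta_0^2\geq10^{-4}$, we write $\alpha+i\beta=me^{i\varphi}$ with $m=(1-\theta^2)^{1/2}$. Then \eqref{ang} gives
\begin{equation}\label{phi}
\varphi'=1+O(\rho_0^4),\qquad m'=O(\rho_0^4).
\end{equation}

\begin{lem}\label{gain}
Assume that $1-\theta_0^2\geq10^{-4}$. For $0\leq s\leq\tau\leq T$,
\[
\int_s^\tau\lambda\leq-(\tau-s)+\theta_0^{-2}\log\frac{A(\tau)}{A(s)}+O(\rho_0).
\]
\end{lem}
\begin{proof}
Put $B=2\alpha\beta/A$. By \eqref{rho} and \eqref{ang}, $A'=2\alpha\beta+O(\rho_0^2)$. Hence $(\log A)'=B+O(\rho_0^2/A)$. By \eqref{apriori}, $A$ is bounded below by a positive multiple of $\sin^2\varphi+\rho_0^2$. Since
\[
\int_0^\pi\frac{\rho_0^2\,d\varphi}{\sin^2\varphi+\rho_0^2}\leq\pi\rho_0 ,
\]
it follows from \eqref{phi} that $\int_s^\tau B=\log\bigl(A(\tau)/A(s)\bigr)+O(\rho_0)$. We also have $|B|\leq1/\rho$ and $\theta^{-2}=\theta_0^{-2}+O(\rho_0^4)$, so that $\theta^{-2}B=\theta_0^{-2}B+O(\rho_0^3)$. The term of $\lambda$ containing $\eta^4$ is nonpositive, and the lemma follows.
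\end{proof}

\subsection{Proof of (a) for $n=4$}\label{stab}
Let $g$ be a nondecreasing nonnegative function such that $g(s)=O(s^j)$ as $s\to0$, for every $j$. Call a $C^1$ curve \emph{admissible} if
\[
|\dot x-X_0(x)|\leq g(|x|).
\]
The orbits of a flat perturbation of $X_0$ are admissible for a suitable $g$. We prove stability and attraction for all admissible curves, as this is needed in higher dimensions. An admissible curve near the origin satisfies $|\dot x|\leq C|x|$, so it either vanishes identically or never vanishes. We take $\delta_0$ so small that \eqref{H} holds for $R\leq11\delta_0$. Put $T=13000$ and $C_0=e^{2000T}$.

\begin{lem}\label{contract}
For every $\theta_*\in(0,1)$ there is $\delta_1>0$ with the following property. If an admissible curve starts in $\cone$ with $|\theta_0|\geq\theta_*$ and $\rho_0\leq\delta_1$, then $\rho\leq C_0\rho_0$ for $0\leq\tau\leq T$, and $\rho\leq\rho_0/2$ at $\tau=T$.
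\end{lem}
\begin{proof}
The first assertion is contained in \eqref{apriori}. If $1-\theta_0^2\leq10^{-4}$, then \eqref{rho} gives $\rho'/\rho\leq-1/2$ on $[0,T]$, and we are done.

Assume that $1-\theta_0^2\geq10^{-4}$. By \eqref{phi} there is $\tau_0\in[0,4]$ with $\alpha(\tau_0)=0$. We have $A\leq1-\theta^2+\rho^2$ everywhere, with equality at $\tau_0$. Hence $A(\tau)/A(\tau_0)\leq1+O(\rho_0^2)$ on $[0,T]$. For arbitrary $s$ and $\tau$, we have $A(\tau)/A(s)=O(\rho_0^{-2})$. Thus, for $\rho_0$ small and $\tau_0\leq s\leq\tau\leq T$, lemma \ref{gain} yields
\[
\exp\int_{\tau_0}^\tau\lambda\leq2e^{-(\tau-\tau_0)},\qquad\exp\int_s^\tau\lambda=O\bigl(\rho_0^{-2/\theta_*^2}\bigr).
\]
Flatness enters at this point: the bound $|f|\leq11g(11\rho)/(\rho D)$ shows that $f$ is smaller than any fixed power of $\rho_0$ as $\rho_0\to0$. Variation of constants in \eqref{eta} therefore gives
\[
|\eta(\tau)|\leq20e^{-(\tau-\tau_0)}+o(1)\qquad\text{for }\tau_0\leq\tau\leq T,
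\]
uniformly over the curves considered. Since $|\eta|\leq10$ on $[0,\tau_0]$, we get $\int_0^T\eta^2\leq400+200+o(1)$. By \eqref{rho},
\[
\log\frac{\rho(T)}{\rho_0}\leq-T+12000+o(1)\leq-1 .\qedhere
\]
\end{proof}

\subsubsection{Stability} Let $0<\delta\leq\delta_0$ and $\theta_*=\delta^3/100$. Let $\delta_1$ be given by lemma \ref{contract}, and put $\epsilon=\min(\delta_1,\delta/C_0)$. We claim that an admissible curve with $0<R(0)\leq\epsilon$ satisfies $R\leq11\delta$ at all later times.

Until the curve meets $\cone$, the radius $R$ decreases, by lemma \ref{bar}(1). If it does meet $\cone$, it does so with $\rho\leq\epsilon$. From then on we apply lemma \ref{contract} on consecutive intervals of $\tau$-length $T$, for as long as $|\theta|\geq\theta_*$ at the beginning of the interval. On these intervals we have $\rho\leq C_0\epsilon\leq\delta$, the curve stays in $\cone$, and the initial value of $\rho$ is at least halved each time. If some interval begins with $|\theta|<\theta_*$, then $\sigma\leq\delta$ at that moment. By lemma \ref{bar}(2) and (3), the curve then remains in $\cone$ with $\rho\leq\sigma\leq\delta$. This proves the claim.

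\subsubsection{Attraction} Take $\delta=\delta_0$ above, and consider an admissible curve defined for all $t\geq0$, with $0<R(0)\leq\epsilon$. If it never meets $\cone$, then $R\to0$ by lemma \ref{bar}(1). If lemma \ref{contract} is applied infinitely many times, then $\liminf\rho=0$. In the remaining case, $\sigma\leq\delta_0$ from some time on. Then $\int^\infty\rho^{15}\,dt<\infty$ by lemma \ref{bar}(3), so again $\liminf\rho=0$.

In all cases $\liminf R=0$. Applying the stability statement from suitable later times, we conclude that $R\to0$. The origin is thus asymptotically stable for every flat perturbation of $X_0$, and \ref{known}(A) provides the conjugacy.

\subsection{Proof of (b) for $n=4$}\label{instab}
Fix $N\geq10$ and put $k=20N$. We consider the orbits of $X_0+\rho^{2N}\partial/\partial y$. Near the origin they satisfy \eqref{H}. They preserve the condition $y\geq0$, since $\dot y\geq0$ when $y=0$. We use subsection \ref{turns} with $\theta_*=(3k)^{-1/2}$ and $T=4$. In the present case $\varepsilon_5=\rho^{2N-1}$, so for $\theta^2\leq1/2$,
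\begin{equation}\label{force}
f=\frac{\rho^{2N-9}}{\theta^2A}\geq\rho^{2N-9}.
\end{equation}
Below, all constants may depend on $N$, and $o(1)$ refers to $\rho_0\to0$.

\begin{lem}\label{expand}
There is $\delta_2>0$ with the following property. Suppose that an orbit starts with
\[
\varphi\in\pi\mathbb{Z},\qquad0\leq\eta\leq10,\qquad k\leq\theta_0^{-2}\leq3k,\qquad\rho_0\leq\delta_2 .
\]
Then, when $\varphi$ has increased by $\pi$, we have $\rho\geq2\rho_0$, $0\leq\eta\leq10$ and $\theta=\theta_0+O(\rho_0^4)$.
\end{lem}
\begin{proof}
The half-turn takes a time $\pi+o(1)<T$, so only the inequality $\rho\geq2\rho_0$ needs proof. The vector field is invariant under $(u,v)\mapsto(-u,-v)$, so we may assume that $\varphi=0$ initially.

Let $\tau_1$ be the time at which $\varphi=\sqrt{\rho_0}$. On $[0,\tau_1]$ we have $\lambda\geq-C\rho_0^{-2}$. We also have $\eta\geq0$ and $\tau_1\geq\rho_0^2$. Integrating \eqref{eta} over $[\tau_1-\rho_0^2,\tau_1]$ and using \eqref{force}, we obtain
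\begin{equation}\label{seed}
\eta(\tau_1)\geq c\rho_0^{2N-7}\geq\rho_0^{2N}.
\end{equation}

On the interval where $\sqrt{\rho_0}\leq\varphi\leq\pi/3$, both $\eta$ and $\alpha\beta=m^2\sin\varphi\cos\varphi$ are positive. Put
\[
h=\log\frac{\eta^4}{\alpha\beta}.
\]
On this interval $\cot\varphi>1/2$, and \eqref{phi} gives $(\log\alpha\beta)'\leq2\cot\varphi$. Moreover $\rho=o(\beta)$, so that $\alpha\beta/A=(1+o(1))\cot\varphi$. At any point where $h\leq0$ we have $2\alpha\beta-\eta^4\geq\alpha\beta$, and \eqref{eta} gives $(\log\eta)'\geq-2+\frac k2\cot\varphi$. At such a point, since $k\geq200$,
\[
h'\geq(2k-18)\cot\varphi\geq k(\log\sin\varphi)'>0 .
\]
Consequently $h$ stays nonnegative once it is so, and
\[
h(\tau)\geq\min\Bigl(0,\;h(\tau_1)+k\log\frac{\sin\varphi(\tau)}{\sin\sqrt{\rho_0}}\Bigr).
\]
By \eqref{seed}, $h(\tau_1)\geq-8N\log(1/\rho_0)$. For $\varphi\geq\pi/6$, the second entry of the minimum is therefore at least $2N\log(1/\rho_0)-k\log2$, which is positive for small $\rho_0$.

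We conclude that $\eta^4\geq\alpha\beta\geq\frac{\sqrt3}{4}(1-\theta^2)$ for $\pi/6\leq\varphi\leq\pi/3$. Since $1-\theta^2\geq0.99$, this gives $20\eta^2(1-\theta^2)\geq12$ on that range. Integrating \eqref{rho} over the half-turn, we find that $\log\rho$ increases by at least $-\pi+12\cdot\frac\pi6-o(1)>\log2$.
\end{proof}

Now start an orbit with $\varphi=0$, $\eta=0$, $\theta=(2k)^{-1/2}$ and an arbitrarily small radius $\rho_0$. Let $\rho_j$ and $\theta_j$ be the values of $\rho$ and $\theta$ after $j$ half-turns. As long as lemma \ref{expand} applies, we have $\rho_{j+1}\geq2\rho_j$. The total variation of the sequence $(\theta_j)$ is then $O(\sum_j\rho_j^4)=O(\delta_2^4)$, the sum being taken over the indices with $\rho_j\leq\delta_2$.

After decreasing $\delta_2$, independently of $\rho_0$, the condition $k\leq\theta_j^{-2}\leq3k$ therefore persists. So the lemma applies until $\rho_j>\delta_2$, which happens after finitely many half-turns. Orbits starting arbitrarily close to the origin thus leave the ball of radius $\delta_2$, and (b) is proved for $n=4$.

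\subsection{Proof of (i) for $n>4$}
Assertion (b) follows by restriction to the invariant subspace $\xi=0$.

For (a), let $Y$ be flat and let $w=(x,\xi)$ be an orbit of $X+Y$ near the origin. We have $\dot x=O(|w|^9)$ and $\dot\xi=-\xi+O(|w|^9)$. Where $|\xi|\geq|x|$, this gives
\[
\frac{d}{dt}|w|^2\leq-\tfrac12|w|^2 .
\]
Where $|\xi|=|x|\neq0$, the function $|\xi|^2-|x|^2$ has negative derivative. So either the orbit tends to $0$ with decreasing norm, or it enters the region $|\xi|\leq|x|$ with norm at most $|w(0)|$. In the second case it cannot leave this region while it remains near the origin. There $x(t)$ is admissible for $g(s)=\sup_{|w|\leq2s}|Y(w)|$, and $|w|\leq2|x|$. Asymptotic stability now follows from subsection \ref{stab}, and conjugacy from \ref{known}(A).

Finally, the vector field in (b) has the same $(2N-1)$-jet as $X$, and it is not topologically equivalent to $X$. Since $N$ is arbitrary, the last assertions of (i) follow.

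\subsection{Proof of (ii)}
By lemma \ref{loja}, $X$ satisfies a \L ojasiewicz inequality. For $n=1$ this means that $X$ is not flat, and its first nonzero jet is then stable.

Let $n=2$, and take $k$ as in \ref{known}(B). In the first case of the alternative, the $k$-jet of $X$ is stable. In the second case, suppose that no finite jet is stable. For each $N\geq k$, choose a germ $Z_N$ with the $N$-jet of $X$ for which the origin is not asymptotically stable. This germ is monodromic, so its return map satisfies $P(s)\geq s$ for arbitrarily small values of $s>0$.

For such a value, the orbit from $\gamma(s)$ to $\gamma(P(s))$ and the arc $\gamma([s,P(s)])$ form a Jordan curve surrounding the origin. No forward orbit of $Z_N$ passes from this curve to its interior. Apply lemma \ref{glue} to these families of curves. By remark \ref{local}, no forward orbit of $X+Y$ starting on $\Gamma_N$ enters the interior of $\Gamma_N$. As the curves $\Gamma_N$ tend to $0$, the origin is not asymptotically stable for $X+Y$. This contradicts the hypothesis.

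\subsection{Proof of (iii)}
Suppose that no finite jet of $X$ is unstable. For each $N$, choose a germ $Z_N$ with the $N$-jet of $X$ for which the origin is Lyapunov stable. The closures of the forward orbits of small balls are arbitrarily small compact neighborhoods of $0$, and they are forward invariant for $Z_N$.

Apply lemma \ref{glue} to the boundaries of these neighborhoods. By remark \ref{local}, the resulting flat perturbation $X+Y$ has a fundamental system of forward invariant neighborhoods of $0$. The origin is then Lyapunov stable for $X+Y$, so the $\infty$-jet of $X$ is not unstable. This completes the proof of theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations}, Funct. Anal. Appl. \textbf{4} (1970), 173--180.

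\bibitem{Brodersen1} H. Brodersen, \emph{A note on infinite determinacy of smooth map germs}, Bull. London Math. Soc. \textbf{13} (1981), 397--402.

\bibitem{Brodersen2} H. Brodersen, \emph{On finite and infinite $C^k$-$\mathcal{A}$-determinacy}, Proc. London Math. Soc. \textbf{75} (1997), 369--435.

\bibitem{Dumortier1} F. Dumortier, \emph{Singularities of vector fields on the plane}, J. Differential Equations \textbf{23} (1977), 53--106.

\bibitem{Dumortier2} F. Dumortier, \emph{Non-stabilisable jets of diffeomorphisms in $\RR^2$ and of vector fields in $\RR^3$}, Ann. of Math. \textbf{124} (1986), 405--440.

\bibitem{KS} M. D. Kvalheim and E. D. Sontag, \emph{Global linearization of asymptotically stable systems without hyperbolicity}, Systems Control Lett. \textbf{203} (2025).

\bibitem{Neishtadt} A. I. Neishtadt, \emph{Persistence of stability loss for dynamical bifurcations I}, Differential Equations \textbf{23} (1987), 1385--1391.

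\bibitem{Takens} F. Takens, \emph{A nonstabilizable jet of a singularity of a vector field}, Dynamical Systems (Salvador, 1971), Academic Press, 1973, 583--597.

\bibitem{Thilliez} V. Thilliez, \emph{Infinite determinacy on a closed set for smooth germs with non-isolated singularities}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1527--1536.

\bibitem{Wall} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. \textbf{13} (1981), 481--539.

\bibitem{WilsonFW} F. W. Wilson, \emph{The structure of the level surfaces of a Lyapunov function}, J. Differential Equations \textbf{3} (1967), 323--329.

\bibitem{Wilson} L. C. Wilson, \emph{Infinitely determined mapgerms}, Canad. J. Math. \textbf{33} (1981), 671--684.

\end{thebibliography}

\end{document}
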